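# Tightening curves on surfaces by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and de Mesmay proved that a multicurve with n crossings on an orientable surface of genus g with b > 0 boundary components can be tightened by O((g+b)n³) homotopy moves, none of which increases the number of crossings. For closed surfaces of genus at least two their bound is O(n⁵ log³g / g² + gn³). We give a short, self-contained proof that also improves the second bound to O(gn³). The proof cuts the surface into a disk and bubble-sorts the points where the curves meet the cuts.

## 1. Introduction

Let Σ be a compact connected orientable surface of genus g with b boundary components. A *multicurve* is a finite family of closed curves in its interior, its *components*, whose only multiple points are finitely many transverse double points, called *crossings*. It is *tight* if no homotopic multicurve has fewer crossings.

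A *move* removes an empty monogon, removes an empty bigon, or flips an empty triangle. Thus all our moves are monotone: none adds a crossing. As in [CM], ambient isotopy is free, and so is deleting a crossing-free component that bounds an empty disk. Accordingly, we ignore contractible components when we call two multicurves homotopic.

### Previous results

Hass and Scott [HS] and de Graaf and Schrijver [GS] showed that monotone tightening is always possible; see also Paterson [P]. Chang et al. [C+] proved a polynomial bound for a single curve when crossings may be added, and an Ω(n²) lower bound in the annulus. Dubois [D] computes tight representatives quickly, but not by monotone moves.

To my knowledge, the only previous polynomial bound for monotone tightening in this generality is the theorem of Chang and de Mesmay [CM, Theorem 1.1] quoted in the abstract. It covers every orientable surface except the closed torus. We prove it in the following stronger form.

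**Theorem.** *Suppose Σ is not the closed torus. Put r = 2g+b−1 if b > 0, and r = 2g if b = 0. Every multicurve on Σ with n crossings can be tightened by at most 8rn³ moves if r ≥ 1, and by at most n² moves if r = 0.*

### What is new

The proof and the bound for closed surfaces are new. The proof in [CM] constructs a hyperbolic metric, straightens tangles in disks, and estimates the progress of curve shortening by hyperbolic trigonometry. It then expands a system of clusters and pipes, and finally invokes the braid algorithm of [GS]. Three ideas replace these steps.

1. **Compare with a tight multicurve.** We run one monotone procedure on the given γ and on a tight γ° homotopic to it. Both runs end with the same number of crossings, so that number is the minimum. No criterion for tightness is needed.
2. **Sort.** On a surface with boundary, the procedure sorts the points of γ along fixed arcs. Each swap costs at most n moves, and no pair of points is swapped twice.
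3. **Use n swaps to make room for a puncture.** On a closed surface, after at most n swaps along a separating curve, γ is homotopic to a tight multicurve in the complement of a point.

Beyond textbook facts about surfaces, free groups and trees, everything is proved below.

### Credit

Lemmas 1 and 2 are Steinitz's classical argument [SR], also used in [HS, CM]. Lemma 5 is the standard tree–cotree construction; see [CE]. The first sorting stage is partition refinement in the style of Moore [M]. It does the job of the pipe expansions in [FT, CM]. The second stage is a version of the argument for permutations in [GP, GS].

The plan of puncturing a closed surface comes from [CM]. Justifying punctures by uniqueness of a normal form appears, without monotonicity, in [CDD, D]. Our normal form is different from theirs, and is modelled on the one for amalgamated products [S].

## 2. Local tools

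Throughout, n is the initial number of crossings of γ, so it bounds the number at all later times. Auxiliary arcs and curves are transverse to γ and avoid its crossings. Isotoping them is free, since we can instead apply the inverse ambient isotopy to γ.

### Wedges and lenses

A *wedge* is an embedded closed disk W bounded by two subarcs a, a′ of γ that start at a common crossing, the *tip*, and by a *base* joining their other ends. The base is either a single crossing or an arc whose interior misses γ. The rest of γ ∩ W must consist of simple arcs, called *rungs*, that run from the interior of a to the interior of a′ and pairwise cross at most once.

**Lemma 1.** *A wedge can be emptied of rungs by fewer than n triangle flips, performed near the wedge and away from its base.*

*Proof.* Suppose some rungs cross. For a rung s that crosses another, follow s from a to its first crossing, say with the rung t. Let T(s) be the triangle bounded by a, s and t. Choose s with T(s) minimal under inclusion.

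Any other rung u meeting T(s) misses the side on s and crosses t at most once. So it starts on the side along a and leaves through the side on t. Its first crossing therefore lies in T(s), and is with t or with another such rung. This gives T(u) ⊊ T(s), a contradiction. Hence T(s) is empty, and flipping it pushes a past one crossing of the interior of W.

Repeat until the rungs are disjoint. Then flip them over the tip one at a time, nearest first. We have used one flip for each crossing in the interior of W or in the interior of a. ∎

A *lens* is an embedded closed disk whose boundary lies in γ and turns at no more than two crossings, its *corners*. Corners need not be convex. We use the following observation about the *strands* of γ in a disk, that is, its maximal pieces running through the interior.

> (∗) If the interior of a disk contains no lens, then its strands are simple arcs that pairwise cross at most once.

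Indeed, a closed or self-crossing strand contains a simple closed curve with at most one corner. Two simple strands that cross twice contain a simple closed curve with two corners.

**Lemma 2.** *Near any lens, we can either delete an empty circle or reduce the number of crossings with at most n moves.*

*Proof.* Take a minimal lens Δ inside the given one. Then (∗) applies to Δ. Its corners divide its boundary into at most two closed pieces. No strand has both ends on the same piece, since it would cut off a smaller lens.

If Δ has at most one corner, it is therefore an empty circle or an empty monogon. If it has two corners, it is a wedge. Empty it by Lemma 1 and remove the bigon. ∎

Call this *removing a lens*. Since crossings are never added, **all lens removals together cost at most n² moves**. On the sphere or the disk, every nonempty multicurve has a lens. This proves the theorem for r = 0.

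### Gates, shortcuts and swaps

Let S be a compact connected subsurface of Σ with nonempty boundary, possibly Σ itself. A *system of gates* is a family of disjoint properly embedded arcs that cut S into a disk D. The boundary of D is divided into *sides*: two copies of each gate, alternating with segments of ∂S.

Recording signed crossings with the gates assigns to each path a word in a free group. Paths homotopic with fixed ends have the same reduced word. Freely homotopic closed curves have the same cyclically reduced word, up to cyclic shift.

**Standing rule.** *Whenever there is a lens in the interior of D, remove it.*

This does not affect γ near ∂D. By (∗), the strands in D are then simple arcs that pairwise cross at most once. We call them *chords*. Two chords cross exactly when their ends alternate around ∂D.

Let c be a chord, and let σ be one of the arcs of ∂D between its ends. The *shortcut* of σ is an arc running alongside c, on the side away from σ. It meets only the chords that cross c, once each, and every such chord has an end in the interior of σ. This proves the next lemma.

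**Lemma 3.** *If a chord has both ends on one side, then rerouting that side along the shortcut is an isotopy that reduces its number of intersections with γ. No component of γ gains intersections with it.* ∎

**Lemma 4 (swap).** *Let x and y be consecutive points of γ on a side of D, and suppose their chords cross. With fewer than n moves we can push that crossing through the side, exchanging the positions of x and y. No other point of γ on a gate or on ∂S moves, and each component visits the same points in the same order as before.*

*Proof.* The segment xy and the two half-chords from the crossing to x and y bound a disk. It meets ∂D only in xy, so it is embedded in Σ. Any other chord meeting this disk has no end in it, and crosses each half-chord at most once. It therefore crosses both, and the disk is a wedge with base xy. Empty the wedge by Lemma 1, and slide its tip through the base by an isotopy. ∎

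## 3. Surfaces with boundary

Assume b > 0 and r ≥ 1. By Euler's formula, a system of gates for Σ has r arcs. Let γ× be the union of the components of γ that pass through a crossing.

**Lemma 5.** *There is a system of gates in which each gate meets γ× at most 4n times.*

*Proof.* View γ× as a 4-regular graph with at most 2n edges. Cut a thin neighbourhood of it into disks by one short segment across each edge, and triangulate the rest of Σ. The resulting graph H contains ∂Σ, has disk faces, and meets γ× at most 2n times. Delete edges separating distinct faces until one face remains.

Choose a spanning forest of H in which each tree has exactly one vertex on ∂Σ. Consider the edges lying neither in the forest nor in ∂Σ. Extend both ends of each such edge alongside the forest to ∂Σ, keeping the arcs disjoint. A thin neighbourhood of each tree is a half-disk attached along ∂Σ, so these arcs cut Σ into one disk. Each arc follows each edge of H at most twice. ∎

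**Proposition 6.** *The multicurve γ can be tightened by lens removals and at most r(8n²−2n) swaps.*

*Proof.* Let γ° be a tight multicurve homotopic to γ. Remove all lenses from both. Among gate systems satisfying Lemma 5 for γ, choose one that meets γ as few times as possible. Isotope γ° to meet these gates as few times as possible. By Lemma 3, no chord of either multicurve has both ends on one side.

Call the intersections with the gates *points*. Each point has two copies on ∂D, and the chords form a perfect matching of all the copies.

Every component now spells a nonempty cyclically reduced word, so γ and γ° spell the same cyclic words. We can therefore identify their points so that **each point lies on the same gate in both, and the two matchings agree**. Only the order of the points along each gate may differ. Swaps change this order and preserve the matching.

We apply the following two stages to both multicurves.

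**Stage 1: sort and split.** We maintain a partition of the points into *blocks*, each consisting of consecutive points of a gate. Initially, all the points of a gate form one block. The two copies of a block on ∂D are its *ports*. Ports occupy disjoint intervals of ∂D, and no chord joins a port to itself.

Suppose the chords from a port E of a block B end in at least two different ports. List these ports as F₁, …, F_q, counterclockwise starting from E. Give a point of B the label j if its chord from E ends in F_j.

If x immediately precedes y counterclockwise in E and has a smaller label, then the ends of their chords alternate. So the chords cross, and we swap x and y. This changes no label, since all points stay in their blocks. Continue until the labels are nonincreasing along E. Then split B into one block for each label.

Repeat as long as there is such a port E. The process ends because the number of blocks grows.

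The new blocks, and their order along the gate, depend only on the matching, the old blocks, the order of the old blocks, and the choice of E. They do not depend on the order of points inside the blocks. Making the same choices for γ and γ°, we end with **the same blocks in the same order**.

Now all chords from any port end in a single other port, so the ports are paired. Call the set of chords between two paired ports a *ribbon*. Two chords in different ribbons have their ends in four different ports, and the cyclic order of these ports decides whether they cross. Hence γ and γ° have the same number of crossings between different ribbons. Swaps inside blocks will not change this number.

**Stage 2: comb the ribbons.** Each block has two ports, and each port belongs to one ribbon. So blocks and ribbons link up into disjoint cycles, and each component runs around one such cycle some number of times.

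Treat the cycles one at a time. Choose a direction around the cycle and a starting block B₀. Each point now has a *successor* in the next block, which may be the same block. Since Σ is oriented, each block is ordered from left to right as seen in the direction of travel. Two chords of a ribbon cross exactly when their left-to-right order differs at its two ends.

We mark the points one at a time, maintaining this invariant:

> In each block, the marked points are the leftmost ones, and they appear in the order in which they were marked.

Mark the leftmost unmarked point x₀ of B₀. Follow its component through the successive points x₁, x₂, …, until it returns to x₀. On reaching a new point xᵢ, swap it leftwards until it is the leftmost unmarked point of its block, and then mark it.

These swaps are legal. Let y be an unmarked point immediately to the left of xᵢ. The successor of every marked point is either marked or equal to xᵢ. So the predecessor of y is unmarked, and lies to the right of xᵢ₋₁. The chords arriving at y and xᵢ therefore cross, as Lemma 4 requires.

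When the component is finished, start again from the leftmost unmarked point of B₀. Continue until all points of the cycle are marked.

Every block is now in marking order, so we can count the crossings within ribbons. Chords of different components do not cross, because the components were marked one after another. Within a component, every chord leads from a point to the next one marked, except for the closing chord, which leads from the last point to the first. So the only crossings are between the closing chord and all the other chords of its component in its ribbon.

A component that runs k times around its cycle thus contributes exactly k−1 crossings within ribbons. The number k is the number of its points in B₀, which is the same for γ and γ°.

**Conclusion.** The two runs end with equally many crossings. The run on γ° began with a tight multicurve and added no crossings. Hence γ has become tight.

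No pair of points is swapped twice. In Stage 1, a sort swaps a pair at most once and then places its members in different blocks. In Stage 2, the moving point passes each other point at most once, is marked, and takes part in no further swap.

Finally, a crossing-free component stays crossing-free, so only points of γ× are swapped. Each of the r gates has at most 4n such points. The number of swaps for γ is therefore at most r · 4n(4n−1)/2 = r(8n²−2n). ∎

The total number of moves is at most n² + rn(8n²−2n) ≤ 8rn³. This proves the theorem for b > 0.

## 4. Closed surfaces

Let Σ be closed of genus g ≥ 2, and let γ° be a tight multicurve homotopic to γ.

**Proposition 7.** *By isotopies, lens removals and swaps, γ and γ° can be made homotopic in Σ∖{p} for some point p. At most n swaps are applied to γ.*

This implies the theorem. The modified γ° is still tight in Σ. Delete a small open disk around p, and tighten γ in the remaining surface by Proposition 6, with r = 2g. The result has no more crossings than γ°, so it is tight in Σ. The total number of moves is at most

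n² + n·(n + 2g(8n²−2n)) ≤ 16gn³ = 8rn³.

To prove Proposition 7 we use two textbook facts.

- There are infinitely many isotopy classes of simple closed curves that cut a one-holed torus off Σ. Nonzero powers of non-isotopic such curves are never freely homotopic [FM, Chapters 1 and 3].
- If an automorphism of a tree translates a line nontrivially, then it fixes no vertex and translates no other line. That line is its *axis* [S, §I.6.4].

The auxiliary curves chosen below may meet γ very many times. This will not matter, because isotopies are free.

*Proof of Proposition 7.* Remove all lenses from γ and γ°. A *loop* of a multicurve is either a component, or a subpath from a crossing to its first return to that crossing. There are finitely many loops. So we can choose a simple closed curve α, cutting Σ into a one-holed torus Σ₁ and a surface Σ₂, such that

> (G1) no loop of γ or γ° is freely homotopic to a nonzero power of α.

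In the universal cover of Σ, the lifts of α are disjoint lines, which we call *walls*. They cut the cover into *rooms*, each a universal cover of Σ₁ or Σ₂. The rooms and walls are the vertices and edges of a tree.

**Step 1: make the arcs essential.** Isotope γ to meet α as few times as possible. The curve α cuts the components that meet it into *arcs*. We claim:

> (N1) No lift of an arc has both ends on the same wall.

Suppose an arc c in Σᵢ has a lift c̃ with both ends on a wall L. Let I be the segment of L between these ends, and let ρ generate the group of deck transformations preserving L.

First suppose that I does not project injectively to α. The ends of c are distinct points of α, so the ends of c̃ and ρc̃ alternate along L. These two paths lie in one simply connected room, so they meet. Thus c̃ contains two points that differ by ρ. The subpath between them projects to a loop of γ homotopic to α or its inverse, contradicting (G1).

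So I projects to an embedded segment σ of α. Among systems of gates for Σᵢ whose ends avoid σ, choose one that meets γ as few times as possible. Since γ has no lenses, its strands in the resulting disk are chords. By Lemma 3, the word of c is reduced. But c is homotopic in Σᵢ to σ, whose word is empty. Hence c meets no gate, and is a chord with both ends on the side containing σ. Lemma 3 now reduces the number of points of γ ∩ α, a contradiction.

This proves (N1). Do the same for γ°.

**Step 2: clear the corners.** Choose two gates that cut Σ₁ into an octagon D, such that

> (G2) no arc of γ in Σ₁ is homotopic to a gate, with ends allowed to slide along α.

For example, take gates of classes (1,k) and (1,k+1) in H₁(Σ₁,α) ≅ ℤ², with k large. The sides of D alternate between gate sides and α-sides. We shall arrange:

> (N2) No chord joins a gate side to itself or to an adjacent α-side.

If a chord joins a gate side to itself, apply Lemma 3.

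Suppose a chord joins a gate side to an adjacent α-side. Among the chords joining these two sides, let c be the one whose end x on the α-side is closest to their common corner. Let σ be the arc of ∂D that joins the ends of c through that corner. There are two cases.

- *Some chord ends between x and the corner.* Let y be the end next to x in that interval. The chord from y cannot return to the same α-side, by (N1). It cannot end on the gate side in question, by the choice of c. So its other end is outside σ, and it crosses c. Swap x and y. This pushes one crossing from Σ₁ into Σ₂.
- *No chord ends between x and the corner.* Then every chord crossing c has an end on the gate part of σ. Replace that part of the gate by the shortcut of σ. This isotopy slides the end of the gate along α past x, and reduces the number of points of γ on the gate.

Each operation reduces either the number of crossings in Σ₁ or the number of points on the gates, and increases neither. So the process ends, and it uses at most n swaps. Throughout, the arcs change only by homotopies within their own Σᵢ, with ends sliding along α. Hence (N1) and (G2) persist.

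As usual, we keep the gates fixed by applying the inverse isotopies to γ. Then we do the same for γ°, with the same gates. Let p be an endpoint of a gate.

**Step 3: γ and γ° are now homotopic in Σ∖{p}.** Since p lies on the boundary of both Σ₁ and Σ₂, any homotopy within one Σᵢ between curves or arcs that avoid p can be pushed off p.

Let c be a component of γ, let ℓ be a lift of it, and let τ be the deck transformation that advances ℓ by one period. By (N1), ℓ never backtracks in the tree of rooms. So either ℓ stays in one room, which τ preserves, or it follows the axis of τ.

In particular, a contractible component stays in one Σᵢ and contracts there. The same holds for γ°. So assume c is noncontractible, and let c° be the corresponding component of γ°. Lifting a homotopy from c to c° gives a lift ℓ° of c° with the same τ.

*Suppose τ preserves a room.* Then τ has no axis, so each of ℓ and ℓ° stays in a room preserved by τ. If these rooms were different, τ would preserve the walls between them, contradicting (G1). So they are the same room, and c and c° are homotopic within Σ₁ or Σ₂.

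*Otherwise, both lifts follow the axis of τ.* They then cross the same walls in the same order. Consider a Σ₁-room that they enter through a wall L and leave through a wall L′. This room is tiled by copies of the octagon D, and the adjacency graph of the tiles is a tree.

The tiles along L form a line P in this tree, and the tiles along L′ form a line P′. These lines share no edge. Indeed, a shared edge would be a lifted gate joining L to L′, which (G2) excludes.

By (N2), each of ℓ and ℓ° traces a path from P to P′ that does not backtrack, does not begin with an edge of P, and does not end with an edge of P′. In a tree there is only one such path. It is the shortest path between P and P′ if they are disjoint, and the constant path at their unique common vertex otherwise. So ℓ and ℓ° cross L in the same side of the same tile, and likewise for L′.

Every wall borders a Σ₁-room. Hence, on every wall that they cross, ℓ and ℓ° are joined by a segment of the wall that contains no lift of p. These segments are permuted by τ. So we can homotope c°, avoiding p, by sliding its intersections with α to the corresponding intersections of c.

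Corresponding arcs of c and c° now have lifts with the same ends in the same simply connected room. They are therefore homotopic with fixed ends within their Σᵢ. Together these homotopies take c° to c in Σ∖{p}. ∎

This completes the proof of the theorem.
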